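# Graphs with three eigenvalues: maximum coherent rank and new triregular examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greaves and Yip asked whether connected graphs with three distinct eigenvalues can have arbitrarily large coherent rank. We show that they can have the largest possible rank. For infinitely many $n$ there are $n^{\Omega(n)}$ non-isomorphic such graphs on $n$ vertices with coherent rank $n^2$. We also construct graphs with three eigenvalues and three distinct degrees for four new spectra; five such spectra were known.

## 1. Introduction

Let $\mathscr G_3$ be the class of connected graphs with exactly three distinct adjacency eigenvalues. The *coherent closure* $\mathcal W(\Gamma)$ of a graph $\Gamma$ is the smallest matrix algebra that contains $I$, $J$ and the adjacency matrix $A$, and is closed under transposition and the entrywise product $\circ$. Its dimension is the *coherent rank*. This equals $3$ for a strongly regular graph and is at most $n^2$ for any graph on $n$ vertices.

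### Previous results

Muzychuk and Klin [13] characterised the graphs in $\mathscr G_3$ of coherent rank at most $6$. Greaves and Yip [9] excluded rank $7$ and characterised ranks $8$ and $9$. They observed that every known infinite family in $\mathscr G_3$ has a fixed coherent rank, and asked whether the rank can be arbitrarily large [9, Question 8.1].

They proposed a candidate family, but both its infinitude and the growth of its rank are conjectural. Their more recent infinite family [10] has rank $12$. Van Dam, Ge and Koolen [5] obtained unbounded coherent rank for co-edge-regular graphs with *four* eigenvalues.

The known triregular graphs in $\mathscr G_3$, that is, those with exactly three distinct degrees, are listed in [9]. They realise five spectra, on $24$, $36$, $43$, $46$ and $97$ vertices. They are due to Bridges and Mena [1], Van Dam [4], de Caen, Van Dam and Spence [2], and Cheng, Gavrilyuk, Greaves and Koolen [3].

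### New results

Our main theorem answers the question of Greaves and Yip unconditionally and with the optimal value.

**Theorem 1.** *Let $q$ be a prime power, let $k\ge1$, and put*
$$m=q^k,\qquad N=\frac{m-1}{q-1},\qquad n=(2q+1)m^2+m .$$

*(a) There is a biregular graph in $\mathscr G_3$ on $n$ vertices with eigenvalues $m(qm+q+1)$, $m$ and $-m$.*

*(b) For fixed $q$ and all sufficiently large $k$, there are at least $n^{cn}$ pairwise non-isomorphic such graphs with coherent rank exactly $n^2$, where $c=c(q)>0$. They can all be required to contain any prescribed graph on $N$ vertices as an induced subgraph.*

For $k=1$ these are the parameters of Van Dam's rank $9$ family [4], and for $k=2$ they are those of the rank $12$ family of [10].

**Theorem 2.** *There are triregular graphs in $\mathscr G_3$ with the following parameters. Exponents are multiplicities.*

| Vertices | Degrees | Spectrum |
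|---|---|---|
| $121$ | $36^1,\ 52^{36},\ 63^{84}$ | $60^1,\ 3^{85},\ (-9)^{35}$ |
| $121$ | $96^1,\ 57^{96},\ 68^{24}$ | $60^1,\ 8^{35},\ (-4)^{85}$ |
| $529$ | $192^1,\ 249^{192},\ 272^{336}$ | $264^1,\ 8^{341},\ (-16)^{187}$ |
| $529$ | $360^1,\ 256^{360},\ 279^{168}$ | $264^1,\ 15^{187},\ (-9)^{341}$ |

No proof uses a computer. We do not settle de Caen's question of whether a graph in $\mathscr G_3$ can have four distinct degrees.

The construction in Section 2 adapts the method of Wallis, Fon-Der-Flaass and Muzychuk [14, 7, 12] to parts of two different sizes. The twisting of an affine space along a hyperplane in Section 3.2 is a standard device in design theory; see Kantor [11].

## 2. The biregular family

A map between finite sets is *balanced* if it takes every value in its codomain equally often. Two maps $f,g$ on the same set are *independent* if $(f,g)$ is balanced.

A *complete system* on a set $V$ is a family of balanced, pairwise independent maps $f:V\to F_f$ with $\sum_f(|F_f|-1)=|V|-1$. For such a system, the spaces
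$$W(f)=\Big\{v\mapsto\varphi(f(v))\ :\ \varphi:F_f\to\mathbb R,\ \sum_{a}\varphi(a)=0\Big\}$$
are orthogonal to each other and to $\mathbf 1$. Counting dimensions gives
$$\mathbb R^V=\mathbb R\mathbf 1\oplus\bigoplus_f W(f).\tag{1}$$
In particular, a complete system separates the points of $V$.

Put $R=(q^2-q-1)N+2q+2$. Then
$$(N-1)(q^2-1)+R(q-1)=q^2m-1,\qquad N+R=qm+q+2.\tag{2}$$
Take disjoint *parts* $X_1,\dots,X_N$ of size $q^2m$ and $Y_1,\dots,Y_R$ of size $m$, with unions $X$ and $Y$. Suppose we are given:

* on each $X_i$, a complete system of maps $\alpha_{ii'}:X_i\to\mathbb F_q^2$ for $i'\ne i$ and $\beta_{ij}:X_i\to\mathbb F_q$ for $1\le j\le R$;
* on each $Y_j$, a complete system of maps $\gamma_{ji}:Y_j\to\mathbb F_q$ for $1\le i\le N$.

Define a graph $\Gamma$ on $X\cup Y$. There are no edges inside a part. Between distinct parts:

* $x\in X_i$ and $x'\in X_{i'}$ are adjacent if and only if $\alpha_{ii'}(x)=\alpha_{i'i}(x')$;
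* $x\in X_i$ and $y\in Y_j$ are adjacent if and only if $\beta_{ij}(x)=\gamma_{ji}(y)$;
* $y\in Y_j$ and $y'\in Y_{j'}$ are always adjacent.

**Lemma 3.** *The graph $\Gamma$ is connected and biregular, has $n$ vertices, and has eigenvalues $m(qm+q+1)$, $m$ and $-m$.*

*Proof.* The order is $q^2mN+mR=n$. The subgraph on $Y$ is complete multipartite and every vertex of $X$ has a neighbour in $Y$, so $\Gamma$ is connected.

Let $f:V\to F$ and $f':V'\to F$ be the two maps compared in one of the first two adjacency rules. Let $\varphi:F\to\mathbb R$ have sum zero, and extend functions on a part by zero. If a vertex lies outside $V'$, its neighbourhood in $V$ is empty, all of $V$, or a fibre of a map independent of $f$. The function $\varphi(f)$ sums to zero on each of these sets. Hence
$$A\,\varphi(f)=\frac{|V|}{|F|}\,\varphi(f'),\qquad A\,\varphi(f')=\frac{|V'|}{|F|}\,\varphi(f).$$
For both rules $|V||V'|/|F|^2=m^2$. By (1), $A$ therefore has exactly the eigenvalues $\pm m$ on the vectors that sum to zero on every part.

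The partition into parts is equitable. Its quotient matrix $Q$ satisfies
$$Q+mI=m\begin{pmatrix}J&q^{-1}J\\ qJ&J\end{pmatrix},$$
with diagonal blocks of orders $N$ and $R$. This matrix has rank one and trace $m(N+R)$. By (2), the eigenvalues of $Q$ are $-m$ and $m(qm+q+1)$. The row sums of $Q$ give degree $m^2+m(m+1)/q$ on $X$ and degree $m^2+qm(m+1)$ on $Y$. ∎

To construct complete systems, let $d\ge2$ and fix an $\mathbb F_q$-linear surjection $\phi:\mathbb F_{q^d}\to\mathbb F_q^2$. Consider the $q^d$ linear maps
$$\lambda_w:\mathbb F_{q^d}\times\mathbb F_q^2\to\mathbb F_q^2,\qquad \lambda_w(a,z)=\phi(wa)+z\qquad(w\in\mathbb F_{q^d}).\tag{3}$$
They are pairwise independent, because $a\mapsto\phi((w-w')a)$ is onto when $w\neq w'$.

Pairwise independent linear surjections correspond to subspaces of the dual space that pairwise meet trivially. Any such family extends to a complete system: add one functional from each one-dimensional subspace of the dual that is not yet covered.

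*Proof of Theorem 1(a).* On $Y_j=\mathbb F_q^k$, extend the empty family. On $X_i=\mathbb F_q^{k+2}$, extend $N-1$ of the maps (3) with $d=k$; none is needed if $k=1$. By (2), exactly $R$ functionals are added on $X_i$. Now apply Lemma 3. ∎

## 3. Maximum coherent rank

Throughout this section $q$ is fixed, $k$ is large, and implied constants depend only on $q$. Thus $N,R=\Theta(m)$. Put
$$\ell=\lceil\sqrt m\,\rceil,\qquad r=2k-2 .$$

We choose the complete systems so that the coherent closure first recognises $X_1,\dots,X_\ell$. From these it will recognise a set of $q$ vertices in each $Y_j$, and those sets will distinguish all vertices.

### 3.1 The systems on $X_i$

Identify $X_i$ with $\mathbb F_m\times\mathbb F_q^2$, and let $\lambda_w$ be as in (3) with $d=k$.

Since $m/q^2\ge2\ell$, applying (3) with $d=k-2$ gives pairwise independent linear surjections $\mu_1,\dots,\mu_{2\ell}:\mathbb F_m\to\mathbb F_q^2$. Regard them as functions of the first coordinate of $X_i$. Each $\mu_s$ is then independent of each $\lambda_w$.

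Choose $C\subseteq\mathbb F_m$ of size $N-1-2\ell$ such that
$$|\{w\in C:\lambda_w(a,z)=0\}|\ge2\ell\quad\text{whenever }a\ne0.\tag{4}$$
Such a set exists. For a uniformly random $C$ and fixed $(a,z)$, the left side is hypergeometric with mean $|C|/q^2=\Theta(m)$. By Hoeffding's inequality it is below $2\ell$ with probability $e^{-\Omega(m)}$, and there are fewer than $q^2m$ pairs $(a,z)$.

Set $e_i=\ell+i$ for $i\le\ell$, and $e_i=\ell$ for $i>\ell$. As the maps $\alpha_{ii'}$ take $\mu_1,\dots,\mu_{e_i}$ together with $N-1-e_i$ of the $\lambda_w$, including all those with $w\in C$. Extend to a complete system by linear functionals $\beta_{ij}$.

Let $G$ be the prescribed graph on $\{1,\dots,N\}$. For each non-edge $i<i'$ of $G$, add a nonzero constant to $\alpha_{ii'}$. The systems remain complete, and the zero vectors of the $X_i$ now induce $G$.

For $x,x'\in X_i$, let $t(x,x')$ be the number of $i'$ with $\alpha_{ii'}(x)=\alpha_{ii'}(x')$. If $x-x'=(0,z)\neq0$, then $t(x,x')=e_i$. In all other cases $t(x,x')\ge2\ell\ge e_i$, by (4). Thus
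$$\min_{x'\in X_i}t(x,x')=e_i\qquad\text{for every }x\in X_i.\tag{5}$$

Suppose $x\ne x'$. Exactly $qm$ one-dimensional subspaces of the dual of $X_i$ do not vanish on $x-x'$. Each of the $N-1-t(x,x')$ maps $\alpha_{ii'}$ that separate $x$ and $x'$ accounts for $q$ of them. Hence
$$|\{j:\beta_{ij}(x)\ne\beta_{ij}(x')\}|=q\big(m-N+1+t(x,x')\big)\ge\ell.\tag{6}$$

### 3.2 The systems on $Y_j$

Let $U=\mathbb F_q^{k-1}$ and $K=(N-1)/q$. Choose two lists $f_1,\dots,f_K$ and $f'_1,\dots,f'_K$, each containing one nonzero functional from every one-dimensional subspace of $U^*$, such that
$$(f_1,f_1'),\dots,(f_r,f_r')\ \text{ is a basis of }U^*\times U^*.\tag{7}$$
The first $r$ pairs can be chosen greedily. At each step we avoid the span of the earlier pairs. We also avoid pairs with a coordinate that is zero or proportional to an earlier entry of its list. This excludes a proportion of at most $1/q+o(1)<1$ of all pairs.

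On $\mathbb F_q\times U$ define $g_\infty(a,u)=a$ and, for $1\le s\le K$ and $b\in\mathbb F_q$,
$$g_{s,b}(a,u)=\begin{cases}ba+f_s(u)&\text{if }a\ne0,\\ f'_s(u)&\text{if }a=0.\end{cases}$$
These $qK+1=N$ maps form a complete system:

* Each $g_{s,b}$ is balanced on every slice $\{a\}\times U$, so it is independent of $g_\infty$.
* Two maps with different indices $s$ are independent on every slice.
* For $b\ne b'$ we have $g_{s,b}-g_{s,b'}=(b-b')g_\infty$, so $g_{s,b}$ and $g_{s,b'}$ are independent.

Call $\Lambda=\mathbb F_q\times\{0\}$ the *axis*, and call the maps $g_{s,0}$ *axial*. The axial maps are constant on $\Lambda$, and the other maps are injective on $\Lambda$.

By (7), two points $(a,u)$ and $(a',u')$ agree under all of $g_{1,0},\dots,g_{r,0}$ exactly in the following cases:

* $a$ and $a'$ are both zero or both nonzero, and $u=u'$;
* exactly one of $a,a'$ is zero, and $u=u'=0$.

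Consequently
$$\Lambda\ \text{ is the only fibre of }(g_{1,0},\dots,g_{r,0})\text{ of size }q.\tag{8}$$

Identify each $Y_j$ with $\mathbb F_q\times U$, and write $\Lambda_j$ for its axis. Independently for each $j$, make the following choices.

1. Assign $g_{i,0}$ to the index $i$ for $i\le r$.
2. Assign the other $N-r$ maps to the indices $r+1,\dots,N$ by a uniformly random bijection.
3. Let $\gamma_{ji}$ be the map assigned to $i$ plus an independent uniform constant $c_{ji}\in\mathbb F_q$.

This defines a random graph $\Gamma$ to which Lemma 3 applies. Put
$$T_j=\{i\le\ell:\gamma_{ji}\text{ is constant on }\Lambda_j\}.$$

**Lemma 4.** *With probability $1-o(1)$ both of the following hold.*

*(i) The sets $T_1,\dots,T_R$ are distinct.*

*(ii) Any two distinct vertices of $X$ have different numbers of neighbours in some $\Lambda_j$.*

*Proof.* (i) Fix $j$ and reveal the maps assigned to $r+1,\dots,\ell$ in order. Each is axial with conditional probability $1/q+o(1)$. So $T_j$ equals any given set with probability at most $(1-\frac1{2q})^{\ell-r}$. A union bound over the $O(m^2)$ pairs $j,j'$ proves (i).

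(ii) Fix distinct vertices $x\in X_i$ and $x'\in X_{i'}$. If $i\ne i'$, consider all indices $j$. If $i=i'$, consider those with $\beta_{ij}(x)\ne\beta_{ij}(x')$. By (6), at least $\ell$ indices are considered.

For each of them, consider the event that the map assigned to $i$ is axial, that $c_{ji}=\beta_{ij}(x)$, and that $c_{ji'}\ne\beta_{i'j}(x')$. These events are independent, and each has probability at least $\frac1{2q}\cdot\frac1q\cdot\frac12$.

When such an event occurs, $x$ is adjacent to all of $\Lambda_j$, while $x'$ is not adjacent to $(0,0)\in\Lambda_j$. So (ii) fails with probability at most $n^2e^{-\ell/(4q^2)}=o(1)$. ∎

### 3.3 The coherent closure

**Lemma 5.** *If (i) and (ii) hold, then $\mathcal W=\mathcal W(\Gamma)$ is the full matrix algebra.*

*Proof.* Call a vertex set $Z$ *visible* if its diagonal indicator matrix $I_Z$ lies in $\mathcal W$. Boolean combinations of visible sets are visible.

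Let $M\in\mathcal W$. By polynomial interpolation with respect to $\circ$, the $0/1$ matrix marking the entries of $M$ with a given value lies in $\mathcal W$. Applying this to $MJ$ and taking the diagonal shows that the vertices with a given row sum in $M$ form a visible set. In particular, $X$ and $Y$ are visible.

*Step 1: the parts $X_1,\dots,X_\ell$ are visible.* Let $M=(I_XAI_X)^2$. For $x,x'\in X$,
$$M_{xx'}=\begin{cases}m\,t(x,x')&\text{if }x,x'\text{ lie in the same part},\\ (N-2)m/q^2&\text{otherwise}.\end{cases}\tag{9}$$
The second case holds because, by independence, each of the other $N-2$ parts contains $q^2m/q^4$ common neighbours.

Now $(N-2)/q^2>2\ell$. So by (5), $\min_{x'\in X}M_{xx'}=me_i$ for $x\in X_i$. For $i\le\ell$ this value occurs on no other part, so $X_i$ is visible.

*Step 2: each axis is visible.* The matrix $P=I_Y(J-A)I_Y$ marks the pairs that lie in a common $Y_j$. For $i\le\ell$, the matrix
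$$E_i=\frac1{qm}\,P\circ(AI_{X_i}A)\in\mathcal W$$
marks the pairs that lie in a common $Y_j$ and agree under $\gamma_{ji}$.

Put $E=E_1\circ\dots\circ E_r$. By (8), the vertices with row sum $q$ in $E$ are those of $\bigcup_j\Lambda_j$. For $y\in\Lambda_j$, the row sum of $E\circ E_i$ at $y$ is $q$ if $i\in T_j$ and is $1$ otherwise. By (i), each $\Lambda_j$ is visible.

*Step 3: every singleton is visible.* By (ii), the row sums of the matrices $AI_{\Lambda_j}$ distinguish the vertices of $X$. So every singleton in $X$ is visible.

Distinct vertices of $Y$ have distinct neighbourhoods in $X$. Within one part, this holds because a complete system separates points. For vertices in different parts, the neighbourhoods in $X_1$ are non-parallel hyperplanes. So every singleton in $Y$ is visible too.

Hence $\mathcal W$ contains all the matrix units $I_{\{u\}}JI_{\{v\}}$. ∎

### 3.4 Proof of Theorem 1(b)

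By Lemmas 3–5, at least half of the outcomes give a graph with the required eigenvalues and coherent rank $n^2$. All of them contain $G$. The edges determine every $\gamma_{ji}$, so distinct outcomes give distinct labelled graphs. We therefore have at least
$$\tfrac12\big((N-r)!\big)^R=\exp\big(\Omega(m^2\log m)\big)$$
suitable labelled graphs.

Fix one of them, and consider an isomorphism from it to any other. It preserves $X$ and $Y$, by degrees. It permutes the $Y_j$, since these are the classes of non-adjacency in $Y$. It also permutes the $X_i$. Indeed $q\nmid N-2$, so by (9) two vertices of $X$ lie in the same part exactly when $m$ divides $M_{xx'}$.

The isomorphism thus carries the fibre partitions of the maps $\beta$ and $\gamma$ to such fibre partitions. On each part, the set of these partitions is the same for all outcomes.

On each part, at most $2k$ of these maps already separate points. On $Y_j$ take $g_\infty,g_{1,0},\dots,g_{r,0}$. On $X_i$ take a basis of the dual from among the $\beta_{ij}$, which span it by (6).

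The isomorphism is determined on a part by the target part, the target partitions of these maps, and the induced bijections of their fibres. The number of possible isomorphisms is therefore at most
$$\Big((N+R)\big((N+R)\,q!\big)^{2k}\Big)^{N+R}=\exp\big(O(m\log^2m)\big).$$
This bounds the number of our labelled graphs in one isomorphism class. Since $n=\Theta(m^2)$, there are $\exp(\Omega(n\log n))$ classes. ∎

## 4. New triregular graphs

A *Seidel matrix* is a symmetric matrix with zero diagonal and entries $\pm1$ elsewhere. Our graphs come from Seidel matrices with two eigenvalues by adding one vertex.

**Lemma 6.** *Let $\theta_1>0>\theta_2$ and $D=\theta_1-\theta_2$. Let $S$ be a Seidel matrix whose only eigenvalues are $-1-2\theta_2$ and $-1-2\theta_1$. Suppose these have $\{0,\pm1\}$-eigenvectors whose respective supports $V_1,V_2$ partition the index set, with sizes*
$$n_1=\theta_1D,\qquad n_2=-(\theta_2+2)D.$$
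*Put $\theta_0=(n_1+n_2)/2$. Then there is a connected graph on $1+n_1+n_2$ vertices with eigenvalues $\theta_0,\theta_1,\theta_2$. It has one vertex of degree $n_1$, has $n_1$ vertices of degree $\theta_0+\theta_2+1$, and has $n_2$ vertices of degree $\theta_0+\theta_1$.*

*Proof.* Conjugating $S$ by a diagonal $\pm1$ matrix, we may assume that the two eigenvectors are $\mathbf 1_{V_1}$ and $\mathbf 1_{V_2}$. The matrix $P=-\frac12(I+S)$ has only the eigenvalues $\theta_1,\theta_2$, and
$$P\mathbf 1_{V_1}=\theta_2\mathbf 1_{V_1},\qquad P\mathbf 1_{V_2}=\theta_1\mathbf 1_{V_2}.$$

Take the graph with adjacency matrix $\frac12J+P$, and add a vertex $z$ with neighbourhood $V_1$. On vectors that vanish at $z$ and sum to zero on both $V_1$ and $V_2$, the new adjacency matrix acts as $P$. The partition $\{z\},V_1,V_2$ is equitable, with quotient matrix
$$\begin{pmatrix}0&n_1&0\\ 1&n_1/2+\theta_2&n_2/2\\ 0&n_1/2&n_2/2+\theta_1\end{pmatrix}.$$
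This gives connectedness and the degrees.

Since $n_1=\theta_1D$, the vector $(Dn_2,\,n_2,\,-n_1)^{\mathsf T}$ is an eigenvector of the quotient for $\theta_1$. Since also $(n_1\theta_2+n_2\theta_1)/2=-\theta_1D$, the vector $(\theta_1D,\,\theta_2,\,\theta_1)^{\mathsf T}$ is an eigenvector for $\theta_2$. By the trace, the third eigenvalue is $\theta_0$. ∎

### 4.1 Two Seidel matrices

We use instances of the constructions of Goethals and Seidel [8] and of Fickus, Jasper, Mixon and Peterson [6], and verify them directly.

Let $d\in\{3,4\}$. For each point $p$ of $\mathrm{PG}(d,2)$, take a copy $B_p$ of $\mathbb F_2^d$, with indicator vector $\mathbf 1_p$. There are $2^d-1$ lines through $p$. Assign to these lines $L$ the nontrivial characters of $B_p$, in any order and with any signs, and call the resulting functions $f_{pL}$.

For $x\in B_p$ and $y\in B_{p'}$ with $p\ne p'$, put
$$S_{xy}=f_{pL}(x)f_{p'L}(y),\qquad\text{where $L$ is the line through $p$ and $p'$}.$$

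**The case $d=3$.** Put $S_{xy}=-1$ for distinct $x,y$ in the same block. Then $S$ has order $120$, and
$$S\mathbf 1_p=-7\cdot\mathbf 1_p,\qquad Sf_{pL}=f_{pL}+8\sum_{p'\in L\setminus\{p\}}f_{p'L}.$$
Its eigenvalues are therefore $17$ and $-7$.

**The case $d=4$.** Add a block $B_\infty=\mathbb F_2^5$, and index its $31$ nontrivial characters $h_p$ by the points. Put $S_{xy}=1$ for distinct $x,y$ in the same block, and $S_{xy}=S_{yx}=h_p(y)$ for $x\in B_p$, $y\in B_\infty$. Then $S$ has order $528$, and
$$Sf_{pL}=-f_{pL}+16\sum_{p'\in L\setminus\{p\}}f_{p'L},\qquad S\mathbf 1_\infty=31\cdot\mathbf 1_\infty,$$
$$S\mathbf 1_p=15\cdot\mathbf 1_p+16h_p,\qquad Sh_p=32\cdot\mathbf 1_p-h_p .$$
Its eigenvalues are therefore $31$ and $-17$.

### 4.2 Eigenvectors with entries $0,\pm1$

Call an eigenvector *upper* if its eigenvalue is positive and *lower* otherwise. The formulas above give the following $\{0,\pm1\}$-eigenvectors.

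* **Line.** The vector $F_L=\sum_{p\in L}f_{pL}$ is upper. Its support is the three blocks of $L$.
* **Pair.** For distinct points $p,p'$ on a line $L$, the vector $f_{pL}-f_{p'L}$ is lower. Its support is $B_p\cup B_{p'}$.
* **Single.** For $d=3$, the vector $\mathbf 1_p$ is lower. For $d=4$, the vector $\mathbf 1_p-h_p$ is lower, with support $B_p\cup B_\infty$.

Two more pieces use the freedom in choosing the $f_{pL}$. For any four lines through $p$, we can make the product of their four functions identically $1$ or identically $-1$. To do so, assign them $\chi_1,\chi_2,\chi_3,\pm\chi_1\chi_2\chi_3$ for three coordinate characters $\chi_1,\chi_2,\chi_3$.

**Grid.** Fix a subspace $\Sigma=\mathrm{PG}(3,2)$ and identify its points with the nonzero $2\times2$ matrices over $\mathbb F_2$. The nine matrices $ab^{\mathsf T}$ of rank one form a $3\times3$ grid with six lines. The six invertible matrices form two further disjoint lines.

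Let $\omega\in\mathrm{GL}_2(\mathbb F_2)$ have order three. For $p=ab^{\mathsf T}$ put $p^+=(\omega a)(\omega b)^{\mathsf T}$, and let $p\mapsto p^-$ be the inverse permutation. The third point of the line $M_p$ through $p$ and $p^+$ is invertible. So the two grid lines $L,L'$ through $p$ and the lines $M_p,M_{p^-}$ are four distinct lines. Choose their functions on $B_p$ to have product $1$, and set
$$u=\frac12\sum_{\text{grid lines }L}F_L,\qquad v=\frac12\sum_{\text{grid points }p}\big(f_{pM_p}-f_{p^+M_p}\big).$$
Then $u$ is upper and $v$ is lower. On a grid block $B_p$ they equal
$$\tfrac12(f_{pL}+f_{pL'})\qquad\text{and}\qquad\tfrac12(f_{pM_p}-f_{pM_{p^-}}).$$
By the product condition, these are $\{0,\pm1\}$-valued and are supported on complementary halves of $B_p$. Each of $u,v$ thus has support of size $9\cdot2^{d-1}$.

**Pentagon** (for $d=4$). Take five points outside $\Sigma$, labelled by $\mathbb Z_5$. No three are collinear, since every line meets $\Sigma$. At each of them, let the functions of the four lines to the others have product $-1$.

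Take half the sum of the pair vectors $f_{pL}-f_{p'L}$ over all $(p,p')$ with $p'-p\in\{1,2\}$ in $\mathbb Z_5$. This vector is lower. Each entry on the five blocks is half a sum of four signs with product $-1$, and so equals $\pm1$. Its support is therefore exactly these five blocks.

### 4.3 Proof of Theorem 2

In each row below, add up the upper pieces and, separately, the lower pieces.

| $d$ | Upper pieces | Support size | Lower pieces | Support size |
|---|---|---|---|---|
| $3$ | $u$ | $36$ | $v$, six singles | $84$ |
| $3$ | one line | $24$ | twelve singles | $96$ |
| $4$ | four disjoint lines of $\Sigma$ | $192$ | one single, nine pairs | $336$ |
| $4$ | $u$, the two lines of invertible matrices | $168$ | $v$, a pentagon, one single, five pairs | $360$ |

In the third row, take three parallel grid lines and one line of invertible matrices. In every row, the singles, pairs and pentagon are placed so as to partition the points not used by the upper pieces. There are $6$, $12$, $19$ and $16$ such points, respectively. The two supports then partition the index set of $S$.

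Apply Lemma 6 to $S$ in the first and third rows, with $(\theta_1,\theta_2)=(3,-9)$ and $(8,-16)$. Apply it to $-S$ in the second and fourth rows, with $(\theta_1,\theta_2)=(8,-4)$ and $(15,-9)$. In row order, the lemma requires
$$(n_1,n_2)=(36,84),\quad(96,24),\quad(192,336),\quad(360,168),$$
and these are the sizes constructed.

The lemma gives the stated degrees and eigenvalues. The multiplicities follow because $\theta_0$ is simple and the trace is zero. ∎
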